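\documentclass[draftcls,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathrm{I}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mk}{\leftrightarrow}
\newcommand{\Cup}{C_{\mathrm{up}}}
\newcommand{\Cloc}{C_{\mathrm{loc}}}
\title{Noise Accumulation in Multiple Relay Networks\\ without Transmitter Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Avestimehr, Diggavi and Tse showed that compress-and-forward approaches the capacity of a Gaussian relay network up to a gap which grows with the number of relays. Two improvements are known for the layered Rayleigh fading network with $K$ relays per level and $D$ hops. The gap is independent of $D$ if all nodes know all gains, including those over which they are about to transmit. It is at most $K\log D+K$ if the relays know none. Whether the loss in $D$ can be avoided without transmitter channel knowledge has remained open.

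This paper shows that the answer depends on what the receivers know. If every relay knows the gains of the hops up to its own level, a mixed strategy achieves the cut-set bound within $O(K^3\log K)$ for every depth and every signal-to-noise ratio. If every relay knows only its own $K$ incoming gains, no strategy has a gap independent of the depth: at high signal-to-noise ratio the gap is at least $(K-1)\log D-4K$.
\end{abstract}

\section{Introduction}
Long chains of relays raise the question of what each additional hop costs. The two classical relay operations, \emph{decode-and-forward} (DF) and \emph{compress-and-forward} (CF), go back to Cover and El Gamal \cite{CEG}. In a line of single relays DF removes the noise at every hop, and the capacity does not depend on the length of the line. If each level consists of $K$ relays whose signals interfere, one relay can decode only one of the $K$ spatial streams. CF retains all streams, but it forwards noise, and the noise of successive hops accumulates.

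Rost and Fettweis \cite{RF} combined the two operations for networks with many relays. They split the source message into partial messages. Each level decodes some of these and quantizes what remains uncertain in its channel output. The quantizations travel in separate messages, which later levels decode and use. We apply this idea to noise accumulation, a problem not considered in \cite{RF}.

\subsection{Motivation}
Avestimehr, Diggavi and Tse \cite{ADT} and Lim \emph{et al.} \cite{NNC} proved that CF achieves the cut-set bound within a gap linear in the number of nodes. By the results of Courtade and \"Ozg\"ur \cite{CO} and of Wu and \"Ozg\"ur \cite{WO}, a linear gap cannot be avoided for all topologies. Niesen, Nazer and Whiting \cite{NNW} asked whether the depth matters in the layered Rayleigh fading network. They obtained a gap of $7K^3+5K\log_2K$ bits for every depth by aligning signals over matched fading states. This requires each transmitter to know the current gains.

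Later, Kolte, \"Ozg\"ur and El Gamal \cite{KOE} identified this requirement as a drawback. They showed that CF with coarse quantization has a gap of at most $K\log D+K$ nats, with channel knowledge at the destination only. Hong \emph{et al.} \cite{HMHC} improved on optimized CF in a related half-duplex network by letting some relays decode all or part of their input.

Without transmitter channel knowledge, two questions are left by these works. Can the term $\log D$ be removed? If not, is there a converse which grows with the depth? We know of no earlier answer to either question.

\subsection{Contribution and outline of this work}
We answer the questions for two forms of receiver knowledge. With knowledge of the upstream hops, the depth costs only a constant (Theorem~\ref{th:ach}). With knowledge of the own incoming links only, a loss of order $K\log D$ is unavoidable (Theorem~\ref{th:conv}). The second result also shows that the logarithmic gap of \cite{KOE} is necessary in the model of that paper.

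Besides \cite{RF}, the protocol borrows analog modulo transmission from \cite{KZ,BS} and the distributed description of a sum modulo a lattice from \cite{KM,KP}. The converse uses a relation between Fisher information and mutual information as in \cite{BO}, an entropy version of C\'ordoba's argument for the Kakeya problem \cite{Cor}, and Kaufman's energy method for projections \cite{Kau}.

Section~\ref{sec:model} defines the network. Section~\ref{sec:protocol} describes the protocol and states its rate. Section~\ref{sec:local} gives the converse and compares the results. The proofs are in the appendices.

\section{System model, notations and definitions}\label{sec:model}
Logarithms are natural and rates are in nats. We write $[a;b]$ for the integers from $a$ to $b$, $\h$ for differential entropy, and $X\Mk Y\Mk Z$ for a Markov chain. The Euclidean norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$.

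The network has the levels $l\in[0;D]$. Level $0$ consists of $K\ge2$ sources, each level $l\in[1;D-1]$ of $K$ relays, and level $D$ of one destination with $K$ antennas. Sources and relays have one antenna each. Hop $l$ is given by
\begin{equation}
Y_l[t]=\bH_l[t]X_{l-1}[t]+Z_l[t]\in\mathbb{C}^K ,
\end{equation}
where all entries of all $\bH_l[t]$ and $Z_l[t]$ are i.i.d. $\CN(0,1)$. Every node has average power at most $P$. A symbol without time index denotes the whole block.

The destination knows all gains and the sources know none. For the relays we distinguish two cases.
\begin{itemize}
\item \emph{Upstream knowledge:} each relay of level $l$ knows $\bH_1,\dots,\bH_l$.
\item \emph{Local knowledge:} relay $k$ of level $l$ knows the $k$-th row of $\bH_l$.
\end{itemize}
In neither case does a transmitting node learn anything about its outgoing hop, not even with delay.

\begin{definition}
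A code of length $n$ consists of an encoder for the independent uniform message of each source, a function for each relay which maps its $n$ outputs and its channel knowledge to its $n$ inputs, and a decoder for all messages at the destination.
\end{definition}

\begin{definition}
A sum rate is achievable if there are codes of at least this sum rate whose average probability of error tends to zero. The suprema of achievable sum rates in the two cases are denoted by $\Cup$ and $\Cloc$.
\end{definition}

\begin{remark}
As in \cite{NNW}, the relays act on whole blocks. Every causal code is such a code. Conversely, a block code becomes causal if $B$ blocks are pipelined through the levels, at a rate factor $B/(B+D-1)$ which tends to one.
\end{remark}

The cut at the first hop gives \cite{Tel}
\begin{equation}
\Cloc\le\Cup\le\bar C:=\E\log\det(\mathbf I+P\bH\bH^*),
\end{equation}
and $\bar C$ is the cut-set bound \cite{KOE}. Since $\det\bH\bH^*$ is distributed as a product of independent Gamma variables of shapes $1,\dots,K$, we have
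\begin{equation}\label{eq:det}
\E\log\det\bH\bH^*\ge\log K!-0.58K\ge K(\log K-1.58).
\end{equation}
Together with Jensen's inequality this gives
\begin{equation}\label{eq:cut}
K\log(KP)-1.58K\le\bar C\le K\log(1+KP).
\end{equation}

\section{Protocol description and achievable rates}\label{sec:protocol}
The protocol assumes upstream knowledge. It uses
\begin{itemize}
\item $L=\lceil\log P\rceil$ partial messages, each holding one index of every source,
\item analog signals $x_l$, which carry the partial messages that level $l$ does not decode,
\item labels $\kappa_l$, which record how these signals were folded to meet the power constraint, and
\item quantizations $g_{l,k}$, by which relay $k$ describes its signal modulo a lattice.
\end{itemize}
Labels and quantizations form the \emph{side messages}. Their rate does not depend on $P$ or $D$. They are sent by one node at a time and are decoded by all nodes of the next level.

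\paragraph{\textbf{Forwarding at level $l$}}
Taken together, the $K$ relays hold a noisy version $u_l$ of a point $v_l$ of a lattice $\Lambda_l$. This lattice is the image of an initial lattice under the preceding hops, so all relays of the level can compute it. No relay can remove the noise, because each holds only its own coordinates. However, the noise equals $u_l$ modulo $\Lambda_l$, and this residue is a sum of $K$ terms, one for each relay. Every relay quantizes its term and forwards its noisy signal in analog form.

\paragraph{\textbf{Decoding at level $l+1$}}
The next level decodes the quantizations and adds them modulo $\Lambda_l$. It thereby learns the noise of level $l$ up to a fixed precision, and it subtracts the effect of this noise from its own outputs. Only the quantization error and the noise of the latest hop remain.

\paragraph{\textbf{The folding problem}}
A product of fading matrices stretches the signals, so each relay adds a dither and folds the result into a cube. Folding is not injective. Its label $\kappa_l$ cannot be carried to the destination, because the labels of all levels would fill the network. Instead, the label selects the dither of the next level and is then discarded. Two messages can now become indistinguishable only at a level where they receive independent dithers. The probability of this event does not grow from level to level.

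\paragraph{\textbf{The regeneration problem}}
Near a face of the cube the noise affects the label, which leaves a small uncertainty at every hop. Each partial message is therefore decoded completely at every $L$-th level. The hop into such a level carries this partial message with one spatial stream instead of $K$. We stagger the partial messages so that each level decodes only one of them, which bounds the total cost by a constant.

\begin{theorem}\label{th:ach}
For all $K\ge2$, $D\ge1$ and $P>0$,
\begin{equation}
\bar C-K^3(20+7\log K)\le\Cup\le\bar C .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\section{Results for relays with local channel knowledge}\label{sec:local}
The protocol needs the lattice, which depends on gains that a relay does not observe on its own links. We now show that no other protocol avoids this need.

\subsection{Description of the obstacle}
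In a deep network operating near $\bar C$, the observation of the destination must be almost insensitive to the noise of most hops. To resolve the signals finely and yet ignore the noise, the network has to exploit gaps between the possible received points. The position of these gaps depends on all rows of the channel matrix. A relay working near capacity has no room to forward its row. Once one row is missing, the outputs of the other $K-1$ relays have a smooth density, with no gaps to exploit.

\subsection{Upper bound on the achievable rates}
\begin{theorem}\label{th:conv}
For all $K\ge2$ and $D\ge1$ there is a $P_0$ such that, for all $P\ge P_0$,
\begin{equation}\label{eq:conv}
\Cloc\le K\log(1+KP)-(K-1)\log\frac{D}{10}.
\end{equation}
Consequently, for all sufficiently large $P$,
\begin{equation}\label{eq:gap}
(K-1)\log D-4K\le\bar C-\Cloc\le K\log D+K .
\end{equation}
\end{theorem}
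\begin{proof}
See Appendix~\ref{app:conv} for \eqref{eq:conv}. The left side of \eqref{eq:gap} follows from \eqref{eq:conv} and \eqref{eq:cut}. The right side is \cite[Corollary 1]{KOE}, which needs no channel knowledge at the relays.
\end{proof}

\begin{remark}
The proof of \eqref{eq:conv} also applies if the sources cooperate, and if $K-1$ relays of every level pool their outputs and their channel knowledge.
\end{remark}

\subsection{Comparison of results}
Consider the gap to $\bar C$, maximized over $P$, as a function of the depth.
\begin{enumerate}
\item \textbf{No knowledge or local knowledge at the relays:} the gap lies between $(K-1)\log D-4K$ and $K\log D+K$. Coarse CF is optimal up to a factor $K/(K-1)$ in the leading term.
\item \textbf{Upstream knowledge:} the gap is bounded. The relays use the gains of at most the last $L+1$ hops.
\item \textbf{Global instantaneous knowledge:} the gap is bounded by \cite{NNW}. Theorem~\ref{th:ach} shows that the transmitter part of this knowledge is not needed for boundedness.
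\end{enumerate}
We do not determine whether the exact coefficient of $\log D$ in the first case is $K-1$, $K$ or in between, and we give no explicit $P_0$. The constant in Theorem~\ref{th:ach} is large and has not been optimized.

\begin{thebibliography}{99}
\bibitem{CEG} T. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{RF} P. Rost and G. Fettweis, ``Analysis of a mixed strategy for multiple relay networks,'' arXiv:0710.4255, 2007.
\bibitem{ADT} A. S. Avestimehr, S. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{CO} T. Courtade and A. \"Ozg\"ur, ``Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?'' in \emph{Proc. IEEE ISIT}, 2015.
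\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374, 2016.
\bibitem{NNW} U. Niesen, B. Nazer, and P. Whiting, ``Computation alignment: Capacity approximation without noise accumulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1108.6312.
\bibitem{KOE} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1407.3841.
\bibitem{HMHC} S.-N. Hong, I. Mari\'c, D. Hui, and G. Caire, ``On the achievable rates of multihop virtual full-duplex relay channels,'' arXiv:1501.06440, 2015.
\bibitem{KZ} Y. Kochman and R. Zamir, ``Joint Wyner--Ziv/dirty-paper coding by modulo-lattice modulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{BS} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
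\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{KP} D. Krithivasan and S. S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{BO} L. P. Barnes and A. \"Ozg\"ur, ``Fisher information and mutual information constraints,'' in \emph{Proc. IEEE ISIT}, 2021.
\bibitem{Cor} A. C\'ordoba, ``The Kakeya maximal function and the spherical summation multipliers,'' \emph{Amer. J. Math.}, vol. 99, 1977.
\bibitem{Kau} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Tel} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, 1999.
\bibitem{Sie} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol. 46, 1945.
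\bibitem{Ban} W. Banaszczyk, ``New bounds in some transference theorems in the geometry of numbers,'' \emph{Math. Ann.}, vol. 296, 1993.
\bibitem{DCT} A. Dembo, T. Cover, and J. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\end{thebibliography}

\appendices
\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}
By \eqref{eq:cut} the lower bound is negative unless $\log P\ge20K^2$, which we assume from now on. Put
\[
L=\lceil\log P\rceil,\quad p=\sqrt{2P},\quad r=\sqrt{5/K},\quad\gamma=10r,\quad\eta=\frac1{4K^2},\quad R_0=K\log\frac{P}{e^{12}K}.
\]
We identify $m$ channel uses of the $K$ nodes of a level with $\mathbb R^\nu$, where $\nu=2Km$. All limits are for $m\to\infty$. The vector $u^{(k)}$ keeps the $2m$ coordinates of $u$ which belong to node $k$ and is zero elsewhere. Every vector in $\mathcal Q=[-p/2,p/2)^\nu$ meets the power constraint. A ball of radius $\rho\sqrt d$ in $\mathbb R^d$ has volume at most $(\sqrt{2\pi e}\,\rho)^d$, and $\sqrt{2\pi e}<4.14$.

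For a lattice $\Lambda$ let $\lambda(\Lambda)$ be the minimum distance and $\mu(\Lambda)$ the covering radius. Let $q_\Lambda(\xi)$ be the lattice point nearest to $\xi$, and let $[\xi]_\Lambda=\xi-q_\Lambda(\xi)$. Fix a maximal set $\mathcal G(\Lambda)$ of points whose distances modulo $\Lambda$ exceed $\eta$ in the maximum norm. We represent its points by vectors of norm at most $\mu(\Lambda)$. By maximality every $\xi$ has a decomposition
\begin{equation}\label{eq:net}
\xi=v+g+e,\qquad v\in\Lambda,\quad g\in\mathcal G(\Lambda),\quad\|e\|_\infty\le\eta ,
\end{equation}
which we select by a fixed rule.

We use two published facts. First, the lattices of covolume one carry a unique $SL_\nu(\mathbb R)$-invariant probability measure. Under this measure the expected number of nonzero lattice points in a set equals the volume of the set \cite{Sie}, and the dual lattice has the same distribution. Second, $\mu(\Lambda)\lambda(\Lambda^*)\le\nu/2$ for the dual $\Lambda^*$ of any lattice \cite{Ban}.

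\begin{lemma}\label{lem:lat}
Let $\Lambda/\gamma$ have the invariant distribution. With probability tending to one,
\begin{equation}\label{eq:lat}
\lambda(\Lambda)>2.3r\sqrt\nu,\qquad\mu(\Lambda)\le2.1\gamma\sqrt\nu,\qquad|\mathcal G(\Lambda)|\le(\gamma/\eta)^\nu .
\end{equation}
\end{lemma}
\begin{proof}
A lattice with the invariant distribution has a nonzero point of norm at most $\sqrt\nu/4.2$ with probability at most $(4.14/4.2)^\nu$. Applying this to $\Lambda/\gamma$ gives the first bound. Applying it to the dual and using \cite{Ban} gives the second. The open cubes of side $\eta$ around the points of $\mathcal G(\Lambda)$ are disjoint modulo $\Lambda$. Since $\eta\sqrt\nu<\lambda(\Lambda)$, none of them overlaps itself. Comparison with the covolume $\gamma^\nu$ gives the third bound.
\end{proof}

\subsection{Random coding}
Each partial message is a tuple $w=(w_1,\dots,w_K)$ with $w_k\in[1;\lfloor e^{mR_0/K}\rfloor]$. For partial message $i\in[1;L]$ we call the hops $i+1,\,i+1+L,\,i+1+2L,\dots$ \emph{digital} and the other hops \emph{analog}. Every hop is digital for at most one partial message. The partial messages use disjoint time slots.

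A \emph{segment} is a maximal run of analog hops. It starts at a level whose $k$-th node knows $w_k$, and it either is followed by a digital hop or ends at the destination. We describe one segment and renumber its levels $0,\dots,J$, where $1\le J\le L$. The following are drawn independently for each segment and revealed to all nodes:
\begin{itemize}
\item a lattice $\Lambda_0$ as in Lemma~\ref{lem:lat},
\item codewords $c_k(w_k)$, uniform on $[-p/2,p/2)^{2m}$ in the coordinates of node $k$ and zero elsewhere,
\item dithers $d_l(a)$, uniform on $\mathcal Q$, for all $l\in[1;J]$ and $a\in\mathbb Z^\nu$.
\end{itemize}
Let $H_l$ be the real $\nu\times\nu$ matrix of the $m$ analog channel uses of hop $l$. Its determinant is $\prod_t|\det\bH_l[t]|^2$, which is positive almost surely. Define
\[
\alpha_l=(\det H_l)^{-1/\nu},\qquad A_l=\alpha_lH_l\in SL_\nu(\mathbb R),\qquad\Lambda_l=A_l\Lambda_{l-1}.
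\]
By invariance each $\Lambda_l$ has the same distribution as $\Lambda_0$. All nodes of the levels $l$ and $l+1$ can compute $\Lambda_l$.

Side messages are sent by one node at a time, in additional slots. All $K$ receivers then see the same ergodic fading channel and know their gains. Its capacity exceeds $\log P-1$, so all of them can decode at rate $\log P-1$ with vanishing error probability.

\subsection{Encoding}
\begin{itemize}
\item \textbf{At level $0$.} Node $k$ transmits $c_k(w_k)$, so that $x_0=\sum_kc_k(w_k)$. It decomposes $c_k(w_k)=v_{0,k}+g_{0,k}+e_{0,k}$ by \eqref{eq:net} for $\Lambda_0$ and sends $g_{0,k}$ as its side message. We define
\[
\bar v_0=\bar v_0(w)=\sum_kv_{0,k},\qquad o_0=\sum_kg_{0,k},\qquad a_1=0 .
\]
\item \textbf{At level $l\ge1$.} All relays know a label $a_l$, and relay $k$ holds $u_l^{(k)}$, where $u_l$ is defined in \eqref{eq:u} below. Each relay computes its coordinates of
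\begin{equation}
x_l=u_l+\tau_l,\qquad\tau_l=d_l(a_l)-p\kappa_l ,
\end{equation}
where $\kappa_l\in\mathbb Z^\nu$ is the unique vector with $x_l\in\mathcal Q$. Relay $k$ decomposes $u_l^{(k)}=v_{l,k}+g_{l,k}+e_{l,k}$ by \eqref{eq:net} for $\Lambda_l$. Its side message is $(g_{l,k},\kappa_l^{(k)},a_l^{(k)})$. For $l<J$ the vector $x_l$ is transmitted in analog form. We define
\begin{equation}\label{eq:o}
o_l=[\tau_l]_{\Lambda_l}+\Big[\sum_kg_{l,k}\Big]_{\Lambda_l},\qquad a_{l+1}=\kappa_l .
\end{equation}
\item \textbf{Before a digital hop.} Level $J$ proceeds in the same way, but it does not transmit $x_J$ in analog form. It rounds each coordinate to one of $\lceil p/\eta\rceil$ values, with error at most $\eta$, and appends the result to the side messages.
\end{itemize}

\subsection{Decoding}
From the side messages, every node of level $l+1$ computes $o_l$ and $a_{l+1}$. After an analog hop with output $y_{l+1}=H_{l+1}x_l+z_{l+1}$, each node computes its own coordinates of
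\begin{equation}\label{eq:u}
u_{l+1}=\alpha_{l+1}(y_{l+1}-H_{l+1}o_l).
\end{equation}
The \emph{state} of level $l$ is the pair $(v_l,a_l)$, where
\begin{equation}\label{eq:state}
v_{l+1}=A_{l+1}\bar v_l\quad(l\ge0),\qquad\bar v_l=v_l+q_{\Lambda_l}(\tau_l)\quad(l\ge1).
\end{equation}
Thus $v_l,\bar v_l\in\Lambda_l$. We show below that the nodes at the end of the segment recover the state $(v_J,a_J)$.

To decode $w$ from this state, they consider \emph{paths}. A path of a message $w'$ starts at level $1$ in the state $(A_1\bar v_0(w'),0)$. From the state $(v,a)$ at level $l$ it may use any $\kappa\in\mathbb Z^\nu$ such that $v+d_l(a)-p\kappa$ is within distance $r\sqrt\nu$ of $\mathcal Q$. It then moves to the state
\[
\big(A_{l+1}\big(v+q_{\Lambda_l}(d_l(a)-p\kappa)\big),\ \kappa\big).
\]
The decoder outputs the unique message which has a path ending in $(v_J,a_J)$. After a digital hop all $K$ relays do this, and they start the next segment.

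\subsection{Definition of error events}
We analyze a reference run in which all side messages are delivered correctly, whatever their length. The error events are:
\begin{itemize}
\item $E_0$: some $\Lambda_l$ violates \eqref{eq:lat}, or some analog hop violates one of
\begin{equation}\label{eq:lln}
\alpha_l\le r,\qquad\|z_l\|\le0.72\sqrt\nu,\qquad\sum_t\|\bH_l[t]\|_F^2\le0.55K\nu ;
\end{equation}
\item $E_1$: a side message of the length allotted below is decoded incorrectly;
\item $E_2$: $\bar v_0(w')=\bar v_0(w)$ for some $w'\ne w$;
\item $E_3$: a path of some $w'\ne w$ differs from the true state at a level $l\in[1;J-1]$ and agrees with it at level $l+1$.
\end{itemize}
In the actual run, a node whose side message is too long sends an arbitrary one of the allotted length.

\subsection{Probabilities of the error events}
\subsubsection{Event $E_0$}
By the law of large numbers and \eqref{eq:det}, $\alpha_l^2$ converges to a limit of at most $e^{1.58}/K<5/K$. Moreover $\|z_l\|^2/\nu\to1/2$ and $\sum_t\|\bH_l[t]\|_F^2/(K\nu)\to1/2$. With Lemma~\ref{lem:lat} we obtain $\Pr\{E_0\}\to0$.

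We claim that outside $E_0$, with $e_l=\sum_ke_{l,k}$,
\begin{align}
x_l&=\bar v_l+o_l+e_l,\qquad\|e_l\|_\infty\le K\eta,\qquad\|o_l\|\le2.1K\gamma\sqrt\nu\qquad(l\ge0),\label{eq:inv1}\\
\|u_l-v_l\|&\le r\sqrt\nu\qquad(l\ge1).\label{eq:inv2}
\end{align}
For $l=0$, \eqref{eq:inv1} holds by definition. Suppose that it holds for $l$. Then \eqref{eq:u} gives
\[
u_{l+1}-v_{l+1}=\alpha_{l+1}(H_{l+1}e_l+z_{l+1}).
\]
By \eqref{eq:lln} we have $\|H_{l+1}e_l\|^2\le0.55K\nu\cdot2K(K\eta)^2<(0.27)^2\nu$. This proves \eqref{eq:inv2} for $l+1$.

Now suppose that \eqref{eq:inv2} holds for $l$. Since $\sum_ku_l^{(k)}=u_l$, the sum $\sum_kg_{l,k}$ is congruent to $u_l-v_l-e_l$ modulo $\Lambda_l$. The latter vector has norm at most $(r+K\eta)\sqrt\nu<1.1r\sqrt\nu<\lambda(\Lambda_l)/2$. Hence
\[
\Big[\sum_kg_{l,k}\Big]_{\Lambda_l}=u_l-v_l-e_l .
\]
Inserting this in \eqref{eq:o} gives $x_l=\bar v_l+o_l+e_l$. Also $\|o_l\|\le2\mu(\Lambda_l)$. This proves \eqref{eq:inv1} for $l$ and completes the induction.

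By \eqref{eq:inv2} the true states form a path of $w$. The final state is recovered as follows. The destination holds all of $u_J$ and computes $v_J=q_{\Lambda_J}(u_J)$. After a digital hop, the rounded $x_J$ minus $o_J$ is within $(K+1)\eta\sqrt\nu<\lambda(\Lambda_J)/2$ of $\bar v_J$. This gives $\bar v_J$, and then $v_J$ by \eqref{eq:state}. In both cases $a_J$ is known.

\subsubsection{Event $E_1$}
We bound the lengths of the side messages outside $E_0$. From \eqref{eq:inv1} and the size of $p$ we get $\|\bar v_l\|\le0.6p\sqrt\nu$. The Cauchy--Schwarz inequality gives
\[
\|H_{l+1}\bar v_l\|_1\le\sqrt{2K}\sum_t\|\bH_{l+1}[t]\|_F\,\|\bar v_l[t]\|\le0.63Kp\nu .
\]
With \eqref{eq:lln} and \eqref{eq:inv2} it follows that $\|u_{l+1}\|_1\le1.5\sqrt K\,p\nu$. Therefore $\|\kappa_{l+1}\|_1\le3\sqrt K\,\nu=2m\cdot3K^{3/2}$.

A volume comparison shows that $\mathbb Z^d$ has at most $(e(2B+1))^d$ points of $\ell_1$-norm at most $Bd$. So each $\kappa_l^{(k)}$ and each $a_l^{(k)}$ lies in a fixed set of size at most $(20K^{3/2})^{2m}$. Furthermore $\gamma/\eta<90K^{3/2}$. The side messages of one level for one partial message thus need at most $mb$ nats, where
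\begin{equation}\label{eq:b}
b=2K^2\log(90K^{3/2})+4K\log(20K^{3/2})\le K^2(15+6\log K).
\end{equation}
A digital hop needs a further $\nu\log\lceil p/\eta\rceil\le2KLm$ nats. We allot these lengths and use the rate $\log P-1$. Then $\Pr\{E_1\}\to0$, and the actual run equals the reference run outside $E_0\cup E_1$.

\subsubsection{Event $E_2$}
Fix $\Lambda_0$ satisfying \eqref{eq:lat}. Let $w'$ differ from $w$ on a set $\mathcal S$ of $s\ge1$ sources. If $\bar v_0(w')=\bar v_0(w)$, then
\[
\Big\|\sum_{k\in\mathcal S}\big(c_k(w_k')-c_k(w_k)\big)\Big\|\le2s\big(\mu(\Lambda_0)+\eta\sqrt\nu\big)\le4.4K\gamma\sqrt{2ms}.
\]
The codewords $c_k(w'_k)$, $k\in\mathcal S$, are jointly uniform on a cube of dimension $2ms$ and independent of the true ones. The probability of this inequality is therefore at most $(19K\gamma/p)^{2ms}=(90250K/P)^{ms}$. There are at most $(P/(e^{12}K))^{ms}$ such $w'$ for each $\mathcal S$. Since $90250<e^{12}$, we get $\Pr\{E_2\cap E_0^c\}\to0$.

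\subsubsection{Event $E_3$}
Let $\mathcal F_l$ be generated by the message, the gains, the noise, $\Lambda_0$, the codewords and the dithers of the levels below $l$. The true state at level $l$, the vector $u_l$ and the set of all paths up to level $l$ are determined by $\mathcal F_l$.

We first count paths. The translates of $\mathcal Q$ by $p\mathbb Z^\nu$ tile the space. Given $\mathcal F_l$, the expected number of continuations of a path is therefore $p^{-\nu}$ times the volume of the $r\sqrt\nu$-neighborhood of $\mathcal Q$. For every $\sigma>0$ this volume is at most
\[
\int e^{\sigma(r^2\nu-\mathrm{dist}(\xi,\mathcal Q)^2)}\,d\xi=e^{\sigma r^2\nu}\big(p+\sqrt{\pi/\sigma}\big)^\nu .
\]
Take $\sigma=1/(Lr^2)$ and note that $r\sqrt{\pi L}\le p/L$. The expected number of continuations is then at most $e^{2\nu/L}$. Hence the expected number of paths of all messages up to any level $l\le J$ is at most $e^{mR_0+2\nu}$.

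Now let a path be in a state $(v',a')\ne(v_l,a_l)$ at level $l$, and suppose that it meets the true state at level $l+1$. It must use $\kappa=\kappa_l$, and
\begin{equation}\label{eq:merge}
v'+q_{\Lambda_l}\big(d_l(a')-p\kappa_l\big)=v_l+q_{\Lambda_l}\big(d_l(a_l)-p\kappa_l\big).
\end{equation}
If $a'=a_l$, this forces $v'=v_l$, a contradiction. So $a'\ne a_l$, and $d_l(a')$ is independent of $\mathcal F_l$ and $d_l(a_l)$. The latter two determine every other quantity in \eqref{eq:merge}. Equation \eqref{eq:merge} confines $d_l(a')$ to a set of volume at most $\gamma^\nu$, so its conditional probability is at most $(\gamma/p)^\nu$. Summing over paths and levels,
\[
\Pr\{E_3\}\le L\,e^{mR_0+2\nu}(\gamma/p)^\nu=L\Big(\frac{250}{e^8K^2}\Big)^{Km}\to0 .
\]

\subsection{Overall error probability and rate}
Outside the four events the true message has a path ending in $(v_J,a_J)$. No other message has one, because its first agreement with the true states would cause $E_2$ or $E_3$. The number of segments does not depend on $m$. The overall error probability, averaged over the random code, therefore tends to zero, and a deterministic code with this property exists.

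Each hop carries $LmR_0-o(m)$ nats of source messages in at most
\[
Lm\Big(1+\frac{b+2K}{\log P-1}\Big)+o(m)
\]
channel uses. Since $R_0\le K(\log P-1)$, we obtain $\Cup\ge R_0-K(b+2K)$. By \eqref{eq:cut} and \eqref{eq:b},
\[
\bar C-\Cup\le K(13+2\log K)+K^3(15+6\log K)+2K^2\le K^3(20+7\log K)
\]
for $K\ge2$. This proves Theorem~\ref{th:ach}.

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}
In this appendix $O(\cdot)$ and $o(\cdot)$ refer to $P\to\infty$. They depend on $K$ and $D$ only, and not on the code or its length $n$. We use two standard inequalities. The Donsker--Varadhan inequality states that
\begin{equation}\label{eq:dv}
\E_{\mathsf P}\,\varphi\le D(\mathsf P\|\mathsf Q)+\log\E_{\mathsf Q}\,e^\varphi .
\end{equation}
Stam's isoperimetric inequality \cite{DCT} states that a vector $T$ in $\mathbb R^d$ with smooth density $\rho$ and Fisher information $\mathcal J=\E\|\nabla\log\rho(T)\|^2$ satisfies
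\begin{equation}\label{eq:stam}
\h(T)\ge\frac d2\log\frac{2\pi ed}{\mathcal J}.
\end{equation}
By Jensen's inequality, \eqref{eq:stam} also holds for a conditional entropy and the averaged conditional Fisher information.

We need two lemmas. The first says that a relay which forwards little about its gains reveals little about an input of nearly full entropy.

\begin{lemma}\label{lem:kak}
Let $X\in(\mathbb C^K)^n$ with $\E\|X\|^2\le nKP$. Let $Y[t]=\ff[t]X[t]+Z[t]$, where the rows $\ff[t]$ and the noise have i.i.d. $\CN(0,1)$ entries independent of $X$. Put $\Omega=(\ff,Y)$ and let $X\Mk\Omega\Mk V$. Let $\hat X$ be $X$ plus independent i.i.d. $\CN(0,1)$ noise. Then
\[
\I(X;V)\le\I(\ff;V)+nK\log P-\h(\hat X)+n\log\log P+O(n).
\]
\end{lemma}
\begin{proof}
Let $\tilde\Omega=(\tilde\ff,\tilde Y)$ be a conditionally independent copy of $\Omega$ given $(X,V)$. The noise in $\hat X$ is taken independent of all these variables. We have
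\[
\I(X;\Omega,\tilde\Omega|V)=2\I(X;\Omega|V)-\I(\Omega;\tilde\Omega|V),\qquad\I(X;\Omega|V)=\I(X;\Omega)-\I(X;V).
\]
Since $\I(X;\Omega,\tilde\Omega)\le\I(X;V)+\I(X;\Omega,\tilde\Omega|V)$, it follows that
\begin{equation}\label{eq:k1}
\I(X;V)\le2\I(X;\Omega)-\I(X;\Omega,\tilde\Omega)-\I(\Omega;\tilde\Omega|V).
\end{equation}
Here $\I(X;\Omega)\le n\log(1+KP)$ and $\I(X;\Omega,\tilde\Omega)\ge\h(\hat X)-\h(\hat X|\Omega,\tilde\Omega)$.

We bound the last entropy by a cross entropy. At each time $t$ we use the density on $\mathbb C^K$ proportional to
\[
\exp\Big(-\frac{\|x\|^2}P-\frac{|Y-\ff x|^2}{1+\|\ff\|^2}-\frac{|\tilde Y-\tilde\ff x|^2}{1+\|\tilde\ff\|^2}\Big),
\]
where the time index is omitted. At $x=\hat X[t]$ the last two terms have mean one each, and the first has mean at most $K+K/P$ on average over $t$.

Put $\mathbf u=\ff/\sqrt{1+\|\ff\|^2}$ and define $\tilde{\mathbf u}$ likewise. Let $s_t$ be the squared sine of the angle between $\ff[t]$ and $\tilde\ff[t]$. The normalizing constant is at most $\pi^K/\det\mathbf M$, where
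\[
\det\mathbf M=\det\big(P^{-1}\mathbf I+\mathbf u^*\mathbf u+\tilde{\mathbf u}^*\tilde{\mathbf u}\big)\ge P^{2-K}\|\mathbf u\|^2\|\tilde{\mathbf u}\|^2(s_t+P^{-2}).
\]
Since $\E\log\|\mathbf u\|^2$ is a finite constant,
\[
\h(\hat X|\Omega,\tilde\Omega)\le n(K-2)\log P+\sum_t\E\log\frac1{s_t+P^{-2}}+O(n).
\]
If $\ff$ and $\tilde\ff$ were independent, the $s_t$ would be i.i.d. with density $(K-1)s^{K-2}\le K-1$ on $[0,1]$. By \eqref{eq:dv} the sum is therefore at most
\[
\I(\ff;\tilde\ff)+n\log\big((K-1)\log(1+P^2)\big).
\]
Finally, $\I(\ff;\tilde\ff)\le\I(\ff;V)+\I(\Omega;\tilde\Omega|V)$. Inserting these bounds in \eqref{eq:k1}, the finite term $\I(\Omega;\tilde\Omega|V)$ cancels and the lemma follows.
\end{proof}

The second lemma says that if two random projections have nearly full entropy, then the noise cannot be estimated from one of them.

\begin{lemma}\label{lem:smooth}
Let $X\in\mathbb C^K$ with $\E\|X\|^2\le KP$, and let $\Theta$ be any random variable. Let the rows $\ba,\bb\sim\CN(0,\mathbf I)$ and $Z_a,Z_b\sim\CN(0,1/2)$ be independent of each other and of $(X,\Theta)$. Put $T_a=\ba X+Z_a$ and $T_b=\bb X+Z_b$. If
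\[
\h(T_a,T_b|\ba,\bb,\Theta)\ge(2-\delta)\log P ,
\]
then $\E\big|\E[Z_a|T_a,\ba,\Theta]\big|^2\le\delta+o(1)$.
\end{lemma}
\begin{proof}
Consider the dyadic cubes in $\mathbb C^K=\mathbb R^{2K}$ with sides $s=1,2,4,\dots$ up to $P^{3/8}$. Given $\Theta$, call a cube of side $s$ \emph{heavy} if it contains $X$ with conditional probability greater than $s^4P^{-3/2}$. Let $S$ be the smallest side of a heavy cube containing $X$, with $S=\infty$ if there is none. Put $\phi=\Pr\{S<\infty\}$.

There are at most $P^{3/2}s^{-4}$ heavy cubes of side $s$. Given such a cube, each of $T_a,T_b$ has conditional entropy at most $\log(\pi e(1+Ks^2))$. So, given $S=s$, the pair has conditional entropy at most $\frac32\log P+O(1)$. Given $S=\infty$, it has conditional entropy at most $2\log(\pi e(1+KP/(1-\phi)))$. The entropy of $S$ is $O(\log\log P)$. Hence
\[
\h(T_a,T_b|\ba,\bb,\Theta)\le(2-\phi/2)\log P+O(\log\log P),
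\]
and $\phi/2\le\delta+o(1)$.

Revealing whether $S=\infty$ can only increase the mean square of the conditional expectation of $Z_a$. The event $S<\infty$ is independent of $Z_a$ and contributes at most $\phi/2$. It remains to show that $S=\infty$ contributes $o(1)$.

Let $\omega$ be the conditional law of $X$ given $\Theta$, restricted to $S=\infty$ and not normalized. It gives mass at most $s^4P^{-3/2}$ to each of our cubes of side $s$. A ball of radius $s$ meets at most $9^K$ such cubes. Summing over dyadic shells, we get for every $x$
\begin{equation}\label{eq:energy}
\int\frac{\omega(dx')}{(1+\|x-x'\|^2)^2}=O(P^{-3/2}\log P).
\end{equation}
Let $\psi_\sigma$ be the density of $\CN(0,\sigma)$, and let $\rho(y)=\int\psi_{1/2}(y-\ba x)\,\omega(dx)$. On the event $S=\infty$, the conditional expectation of $Z_a$ is $-\nabla\rho(T_a)/(4\rho(T_a))$. Since $\ba(x-x')\sim\CN(0,\|x-x'\|^2)$, averaging over $\ba$ gives
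\begin{align*}
\E_\ba\int|\nabla\rho|^2&=\iint\E_\ba\big[-\Delta\psi_1(\ba(x-x'))\big]\,\omega(dx)\,\omega(dx')\\
&=\frac4\pi\iint\frac{\omega(dx)\,\omega(dx')}{(1+\|x-x'\|^2)^2}.
\end{align*}
By \eqref{eq:energy}, the part of the event on which $\rho(T_a)\ge P^{-5/4}$ contributes at most
\[
P^{5/4}\,\E\int|\nabla\rho|^2=O(P^{-1/4}\log P).
\]
The remaining part has probability at most
\[
\Pr\{|T_a|^2>P^{9/8}\}+\pi P^{9/8}P^{-5/4}=O(P^{-1/8}).
\]
By the inequalities of Jensen and Cauchy--Schwarz it contributes $O(P^{-1/16})$.
\end{proof}

We now consider any code with local knowledge.

\begin{itemize}
\item \textbf{Information along the network.}
Let $\mathcal H=(\bH_1,\dots,\bH_D)$ and $N=n(K-1)$. For $l\in[0;D-1]$ define $I_l$ and $\beta_l$ by
\[
I_l=\I(X_l;Y_D|\mathcal H)=nK\log(1+KP)-N\beta_l .
\]
Given $\mathcal H$, the variables $X_0,Y_1,X_1,\dots,Y_D$ form a Markov chain. Each hop carries at most $nK\log(1+KP)$ nats. Hence $\beta_0\ge\beta_1\ge\dots\ge\beta_{D-1}\ge0$. By Fano's inequality it suffices to show that $\beta_0\ge\log(D/10)$ for large $P$. We may assume $\beta_0\le\log D$, so that
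\begin{equation}\label{eq:full}
I_l\ge nK\log P-O(n)\quad\text{for all }l .
\end{equation}

\item \textbf{Decomposition of one level.}
Fix $j\in[1;D-2]$ and write $X=X_{j-1}$. Let $\ff$ be the last row of $\bH_j$ and let $\bF$ consist of the other rows. Let $Y_f$ and $Y_F$ be the corresponding outputs. We split the noise in $Y_F$ into independent parts $Z',Z''$ with i.i.d. $\CN(0,1/2)$ entries:
\[
T=\bF X+Z',\qquad Y_F=T+Z'' .
\]
Let $\mathbf g$ be the last column of $\bH_{j+1}$, and let $X_{j,K}$ be the input of the last relay of level $j$. Define
\[
V=(\mathbf gX_{j,K}+Z_{j+1},\ \mathbf g),\qquad W=(Y_D,\bH_{j+1},\dots,\bH_D).
\]
Local knowledge has two consequences. First, $V$ is generated from $(\ff,Y_f)$ and independent randomness, so $(\bF,Z',Z'')$ is independent of $(X,\ff,V)$. Second, $W$ is generated from $(V,\bF,Y_F)$ and independent randomness. With $U=(V,\bF)$ this gives
\begin{equation}\label{eq:markov}
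(X,\ff,Z')\Mk(T,U)\Mk(Z'',W).
\end{equation}
The earlier hops affect $W$ only through $X$. Therefore
\begin{equation}\label{eq:first}
I_{j-1}\le\I(X;W|\bH_j)\le\I(X;Y_j|\bH_j).
\end{equation}

\item \textbf{Information forwarded by the last relay.}
The variable $V$ is the output of a fading channel with one input and $K$ outputs, so $\I(\ff,Y_f;V)\le n\log(1+KP)$. From \eqref{eq:first},
\[
I_{j-1}\le\I(X;V|\ff)+\I(X;Y_F|\bF)\le\I(Y_f;V|\ff)+N\log(1+KP).
\]
Subtracting gives $\I(\ff;V)\le N\beta_{j-1}=O(n)$. Next, with $\hat X$ as in Lemma~\ref{lem:kak},
\[
\I(X;Y_j|\bH_j)\le\I(X;\hat X)+\I(X;Y_j|\hat X,\bH_j)\le\I(X;\hat X)+nK\log(1+K).
\]
By \eqref{eq:full} and \eqref{eq:first} we get $\h(\hat X)\ge nK\log P-O(n)$. Lemma~\ref{lem:kak} now yields
\begin{equation}\label{eq:small}
\I(X;V)\le n\cdot O(\log\log P).
\end{equation}

\item \textbf{Smoothness of the other outputs.}
Introduce an auxiliary antenna with fresh independent rows $\bb[t]$ and outputs $T_b[t]=\bb[t]X[t]+Z_b[t]$, where $Z_b[t]\sim\CN(0,1/2)$. The channel from $X$ to $(T,T_b,\bF,\bb)$ is a copy of hop $j$ with half the noise. By \eqref{eq:full} and \eqref{eq:first},
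\[
\h(T,T_b|\bF,\bb)\ge nK\log P-O(n).
\]
We subtract $\h(T|\bF)\le N\log(\pi e(1+KP))$. Conditioning on $V$ lowers the result by at most $\I(X;V)$. With \eqref{eq:small},
\begin{equation}\label{eq:aux}
\h(T_b|\bb,T,U)\ge n\big(\log P-O(\log\log P)\big).
\end{equation}

Let $i=(k,t)$ index the $N$ entries of $T$, and let $\ba_i$ be the row of $\bF$ which produces $T_i$. Let $\Theta_i$ consist of $V$ and of all pairs $(T_{i'},\ba_{i'})$ with $i'\ne i$. Given $\Theta_i$, the pairs $(T_i,\ba_i)$ and $(T_b[t],\bb[t])$ have the same law. Hence
\begin{align*}
\h(T_i,T_b[t]\,|\,\ba_i,\bb[t],\Theta_i)&=\h(T_b[t]\,|\,\bb[t],\Theta_i)+\h(T_b[t]\,|\,\bb[t],T,U)\\
&\ge2\,\h(T_b[t]\,|\,\bb[t],T,U).
\end{align*}
By \eqref{eq:aux} and subadditivity of entropy, the average of this over $i$ is at least $(2-o(1))\log P$. We apply Lemma~\ref{lem:smooth} to $X[t]$ with a uniformly random index $i$ and $\Theta=(i,\Theta_i)$. The result is
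\begin{equation}\label{eq:z1}
\E\big\|\E[Z'|T,U]\big\|^2\le N\cdot o(1).
\end{equation}

\item \textbf{Sensitivity to the noise.}
The noise $Z''$ is independent of $(T,U,X,\mathcal H)$. Using \eqref{eq:markov} and then the Markov chain along the network,
\begin{align*}
\I(Z'';W|T,U)&=\I(Z'';Y_D|T,V,X,\mathcal H)\\
&\le\I(X_{j+1};Y_D|X,\mathcal H)=I_{j+1}-I_{j-1}.
\end{align*}
The real coordinates of $Z''$ have variance $1/4$. By \eqref{eq:dv} with linear $\varphi$, a law with mean $\xi$ has divergence at least $2\|\xi\|^2$ from the law of $Z''$. Therefore
\begin{equation}\label{eq:z2}
\E\big\|\E[Z''|T,U,W]\big\|^2\le\tfrac12N(\beta_{j-1}-\beta_{j+1}).
\end{equation}

\item \textbf{Rate through one level.}
We can write
\[
T=\bF X+\tfrac12(Z'+Z'')+\tfrac12(Z'-Z'').
\]
The last term is Gaussian with variance $1/8$ per real coordinate, and it is independent of $(X,Z'+Z'',U,W)$. So $T$ has a smooth conditional density given $(U,W)$, and the gradient of its logarithm is $-4\,\E[Z'-Z''|T,U,W]$. By \eqref{eq:markov}, $\E[Z'|T,U,W]=\E[Z'|T,U]$. With \eqref{eq:z1} and \eqref{eq:z2}, the conditional Fisher information satisfies
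\[
\mathcal J\le16N\big(\beta_{j-1}-\beta_{j+1}+o(1)\big).
\]
Inequality \eqref{eq:stam} with $d=2N$ gives $\h(T|U,W)\ge N\log(4\pi eN/\mathcal J)$. Also $\h(T|U)\le N\log(\pi e(1+KP))$. From \eqref{eq:first} and \eqref{eq:markov},
\begin{align*}
I_{j-1}&\le\I(X;V|\bH_j)+\I(X,\ff;W|U)\\
&\le n\log(1+KP)+\I(T;W|U)\\
&\le nK\log(1+KP)+N\log\frac{\mathcal J}{4N}.
\end{align*}
Equivalently,
\begin{equation}\label{eq:rec}
e^{-\beta_{j-1}}\le4(\beta_{j-1}-\beta_{j+1})+o(1).
\end{equation}

\item \textbf{Summation over the levels.}
We use \eqref{eq:rec}, the bounds $0\le\beta_{j-1}\le\log D$, and the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$. They give
\[
e^{\beta_{j+1}}\le e^{\beta_{j-1}}\exp\big(-\tfrac14e^{-\beta_{j-1}}\big)+o(1)\le e^{\beta_{j-1}}-\tfrac7{32}+o(1).
\]
For $P\ge P_0(K,D)$ the right side is at most $e^{\beta_{j-1}}-1/5$. We add these inequalities over the odd $j\in[1;D-2]$ and use $e^{\beta_l}\ge1$. This yields
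\[
e^{\beta_0}\ge1+\frac15\Big\lfloor\frac{D-1}2\Big\rfloor\ge\frac D{10},
\]
which proves \eqref{eq:conv} and Theorem~\ref{th:conv}.
\end{itemize}
\end{document}
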